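# MANY UNIFORMITY NUMBERS OF YORIOKA IDEALS FROM AN ALMOST DISJOINT FAMILY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Klausner and Mejía that uncountably many uniformity numbers of Yorioka ideals, together with uncountably many localisation and anti-localisation cardinals, can be forced to take prescribed values. The parameters are obtained by restricting one pair of functions to the members of an almost disjoint family, and the forcing is analysed by a single fusion argument.

*2020 Mathematics Subject Classification.* Primary 03E17; Secondary 03E35, 03E40.

## 1. Introduction

This note concerns the problem of separating many cardinal characteristics that depend on a real parameter. Its aim is to simplify the construction in [KM22] of a model with uncountably many different uniformity numbers of Yorioka ideals. We begin with the cardinals involved.

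**Notation 1.1.** Let $c,h,f,g\in\omega^\omega$.

1. For $t\in2^{<\omega}$, let $[t]:=\{y\in2^\omega\mid t\subseteq y\}$. For $\sigma\in(2^{<\omega})^\omega$, let $[\sigma]_\infty$ be the set of reals lying in $[\sigma(j)]$ for infinitely many $j$, and let $\mathrm{ht}_\sigma(j):=|\sigma(j)|$.
2. $f\ll g$ means that, for each $m<\omega$, we have $f(j^m)\le g(j)$ for all but finitely many $j$.
3. Let $\prod c:=\prod_{k<\omega}c(k)$ and $\mathcal S(c,h):=\prod_{k<\omega}[c(k)]^{\le h(k)}$. Members of $\mathcal S(c,h)$ are called *slaloms*.
4. We write $x\in^*\varphi$ if $x(k)\in\varphi(k)$ for all but finitely many $k$, and $x\in^\infty\varphi$ if this holds for infinitely many $k$.

**Definition 1.2** (Yorioka [Yor02])**.** The *Yorioka ideal* of an increasing $f\in\omega^\omega$ is
$$\mathcal I_f:=\{Y\subseteq2^\omega\mid \exists\,\sigma\in(2^{<\omega})^\omega\colon Y\subseteq[\sigma]_\infty\text{ and }f\ll\mathrm{ht}_\sigma\}.$$
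Its *uniformity number* $\mathrm{non}(\mathcal I_f)$ is the least size of a subset of $2^\omega$ that is not in $\mathcal I_f$.

**Definition 1.3.** For $1\le h<c$ in $\omega^\omega$, we consider the *localisation cardinal* and the *anti-localisation cardinal*
$$\mathfrak c^\forall_{c,h}:=\min\{|R|\mid R\subseteq\mathcal S(c,h),\ \forall x\in\textstyle\prod c\ \exists\varphi\in R\colon x\in^*\varphi\},$$
$$\mathfrak v^\exists_{c,h}:=\min\{|E|\mid E\subseteq\textstyle\prod c,\ \neg\exists\varphi\in\mathcal S(c,h)\ \forall x\in E\colon x\in^\infty\varphi\}.$$

Goldstern and Shelah [GS93] separated $\aleph_1$ many cardinals $\mathfrak c^\forall_{c,h}$ with a countable support product. Kamo and Osuga [KO14] related Yorioka ideals to slaloms and separated many of their covering numbers. Building on both works, Klausner and Mejía obtained the following result.

**Main Theorem** ([KM22])**.** *Assume* CH. *Let $|A|\le\aleph_1$ and, for $\alpha\in A$, let $\kappa_\alpha=\kappa_\alpha^{\aleph_0}$ be an infinite cardinal. Then there are increasing functions $a_\alpha,d_\alpha,f_\alpha,c_\alpha,h_\alpha\in\omega^\omega$ $(\alpha\in A)$ and a proper, $\omega^\omega$-bounding, $\aleph_2$-cc poset $\mathbb Q$ such that, for all $\alpha\in A$,*
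$$\mathbb Q\Vdash\ \mathfrak v^\exists_{c_\alpha,h_\alpha}=\mathrm{non}(\mathcal I_{f_\alpha})=\mathfrak c^\forall_{a_\alpha,d_\alpha}=\kappa_\alpha .$$

Later, Cardona, Klausner and Mejía [CKM24] separated continuum many cardinals of these and three further types. Their forcing is considerably more involved, since it adds the parameters generically and uses lim inf creatures.

Our proof of the Main Theorem differs from the one in [KM22] in two main respects.

First, the factors belonging to different $\alpha$ work on almost disjoint sets of levels $L_\alpha\subseteq\omega$. In [KM22] all factors share every level, so a slalom for $\alpha$ has to cope with creatures for $\beta\ne\alpha$ on its own level, which may be much smaller or much larger than the slalom. This calls for a "suitable family" of parameters, a lemma on few possibilities, a second use of bigness and a case distinction. Here such creatures can simply be avoided, and all four steps disappear.

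Second, our fusion freezes just one new creature at each step and puts no restriction on the others. We therefore need neither modest conditions nor a system of orders $\le_n$ and $\le_{n,F}$. This one fusion gives properness and $\omega^\omega$-bounding. With a pigeonhole argument it also gives Lemma 3.6, from which the upper and the lower bounds both follow in a few lines.

Several ingredients come from earlier work. The creatures, their pigeonhole property (adapted there from [FGKS17]), its use for early reading of names, and the density argument for the lower bound are those of [KM22]. Counting possibilities goes back to [GS93], and fusion in products to Baumgartner [Bau85]. Placing $\mathrm{non}(\mathcal I_f)$ between two slalom cardinals with the same parameters is an idea from [CKM24]. Finitely many kinds of factors are kept on disjoint sets of levels in [GK21], and van der Vlugt [vdV22, vdV23] uses disjoint and almost disjoint families of stationary sets to separate localisation cardinals at an inaccessible cardinal. None of these results is assumed below. Apart from basic forcing theory, we only use the $\Delta$-system lemma.

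In section 2 we define the parameters and prove the required ZFC inequalities. Section 3 introduces and analyses the forcing, and section 4 proves the Main Theorem. Section 5 contains a remark and a question.

## 2. Very Few Auxiliary Functions

**Definition 2.1.** By recursion on $k<\omega$, we define numbers $n(k),h(k),g(k),c(k)$ and a finite set $X_k$. Let $n(0):=4$ and, for $k>0$, let $n(k)$ be the number of functions from $\prod_{j<k}X_j$ to $\prod_{j<k}c(j)$. Put
$$h(k):=n(k)^{k+1},\qquad g(k):=h(k)^{k+2},\qquad c(k):=2^{g(k)^2},\qquad X_k:=[c(k)]^{h(k)}.$$

These sequences are fixed from now on. We have $n(k)\le h(k)<g(k)<c(k)\le n(k+1)$, so they are strictly increasing. Also, $g(0)=16$ and $|\prod_{j<k}X_j|\le n(k)$. We identify $c(k)$ with the set of binary strings of length $g(k)^2$, and we view each such string as $g(k)$ consecutive *blocks* of length $g(k)$.

**Definition 2.2.** Let $L\subseteq\omega$ be infinite. Let $c_L$ and $h_L$ be the compositions of $c$ and $h$ with the increasing enumeration of $L$. For $j<\omega$, let
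$$k_L(j):=\min\{k\in L\mid j<g(k)\}\qquad\text{and}\qquad f_L(j):=j+g(k_L(j)).$$

The functions $c_L$, $h_L$ and $f_L$ are strictly increasing. To avoid re-indexing, we regard the members of $\prod c_L$ and $\mathcal S(c_L,h_L)$ as functions with domain $L$.

The first inequality of the next lemma is proved as in [KM22, Lemma 2.4]. The second is a version of [CKM24, Lemma 2.9], for which we use a measure estimate.

**Lemma 2.3.** *For every infinite $L\subseteq\omega$, we have $\mathfrak v^\exists_{c_L,h_L}\le\mathrm{non}(\mathcal I_{f_L})\le\mathfrak c^\forall_{c_L,h_L}$.*

*Proof.* Let $Y\subseteq2^\omega$ have size less than $\mathfrak v^\exists_{c_L,h_L}$. Then there is a $\varphi\in\mathcal S(c_L,h_L)$ such that each $y\in Y$ satisfies $y{\restriction}g(k)^2\in\varphi(k)$ for infinitely many $k\in L$. We may assume that no $\varphi(k)$ is empty. List the strings in the sets $\varphi(k)$, in increasing order of $k$, as $\sigma(0),\sigma(1),\dots$. Clearly $Y\subseteq[\sigma]_\infty$.

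Fix $m<\omega$. If $\sigma(j)\in\varphi(k)$, then $j<\sum_{l\le k}h(l)\le h(k)^2$. If also $k\ge2m$, then $j^m<g(k)$, and hence
$$f_L(j^m)<2g(k)\le|\sigma(j)|.$$
This applies to all but finitely many $j$. Thus $f_L\ll\mathrm{ht}_\sigma$ and $Y\in\mathcal I_{f_L}$, which proves the first inequality.

For the second, let $R\subseteq\mathcal S(c_L,h_L)$ witness $\mathfrak c^\forall_{c_L,h_L}$. For $\varphi\in R$ and $k\in L$, let $B_\varphi(k)$ be the set of all blocks of members of $\varphi(k)$. It consists of at most $h(k)g(k)\le g(k)^2$ strings of length $g(k)$. So the open set $\bigcup_{k\in L}\bigcup_{t\in B_\varphi(k)}[t]$ has measure at most $\sum_{i\ge16}i^22^{-i}<1$, and we can choose $y_\varphi\in2^\omega$ outside it. It suffices to show that $\{y_\varphi\mid\varphi\in R\}\notin\mathcal I_{f_L}$.

Suppose that $f_L\ll\mathrm{ht}_\sigma$. Choose $x\in\prod c_L$ such that the $j$-th block of $x(k)$ is $\sigma(j){\restriction}g(k)$ whenever $j<g(k)\le|\sigma(j)|$. Take $\varphi\in R$ with $x\in^*\varphi$. For all sufficiently large $j$, writing $k:=k_L(j)$, we have $x(k)\in\varphi(k)$ and $j<g(k)\le f_L(j)\le|\sigma(j)|$. Then $\sigma(j){\restriction}g(k)\in B_\varphi(k)$, so $y_\varphi\notin[\sigma(j)]$. Therefore $y_\varphi\notin[\sigma]_\infty$. $\square$

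## 3. One Forcing, One Fusion

Assume the hypotheses of the Main Theorem, with $A\neq\varnothing$. Fix infinite sets $L_\alpha\subseteq\omega$ $(\alpha\in A)$ such that $L_\alpha\cap L_\beta$ is finite for $\alpha\ne\beta$. Fix also pairwise disjoint sets $K_\alpha$ of size $\kappa_\alpha$, and let $K:=\bigcup_{\alpha\in A}K_\alpha$. We call $(\xi,k)\in K\times\omega$ the *cell* in column $\xi$ on level $k$.

**Definition 3.1.** A *creature on level $k$* is a non-empty set $M\subseteq X_k$. A set $M\subseteq X_k$ is *$m$-large* if every subset of $c(k)$ of size at most $n(k)^m$ is contained in a member of $M$.

Note that $X_k$ is $(k+1)$-large and that an $(m+1)$-large set is $m$-large. If $M\subseteq X_k$ is $0$-large, then $\bigcup M=c(k)$.

**Lemma 3.2** (pigeonhole; cf. [KM22, Lemma 3.10])**.** *If an $(m+1)$-large $M\subseteq X_k$ is coloured with at most $n(k)$ colours, then some colour class is $m$-large.*

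*Proof.* Otherwise, choose for each colour a subset of $c(k)$ of size at most $n(k)^m$ that is contained in no member of that colour. The union of these sets has size at most $n(k)^{m+1}$ and is contained in no member of $M$, a contradiction. $\square$

**Definition 3.3.** A condition in $\mathbb Q$ is a function $p$ on $K\times\omega$ such that

- (Q1) each $p(\xi,k)$ is a creature on level $k$;
- (Q2) $\operatorname{supp}(p):=\{\xi\in K\mid\exists k\colon p(\xi,k)\ne X_k\}$ is countable; and
- (Q3) for all $\beta\in A$, $\xi\in K_\beta$ and $m<\omega$, there are infinitely many $k\in L_\beta$ such that $p(\xi,k)$ is $m$-large.

We let $q\le p$ if $q(e)\subseteq p(e)$ for every cell $e$.

The function $(\xi,k)\mapsto X_k$ is the weakest condition. If we replace finitely many creatures of a condition by other creatures on the same levels, the result is again a condition.

For a finite set $F$ of cells, let $\operatorname{poss}(p,F):=\prod_{e\in F}p(e)$. For $s\in\operatorname{poss}(p,F)$, let $p\wedge s$ be obtained from $p$ by replacing $p(e)$ with $\{s(e)\}$ for each $e\in F$. These finitely many conditions are predense below $p$.

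A generic filter $G$ determines a function $Z$ on $K\times\omega$, where $Z(e)$ is the unique $t$ such that $p(e)=\{t\}$ for some $p\in G$. In particular, $Z(\xi,k)\in X_k$. If $p\in G$, then $Z{\restriction}F\in\operatorname{poss}(p,F)$ and $p\wedge(Z{\restriction}F)\in G$.

Below, $\chi$ is a sufficiently large regular cardinal.

**Lemma 3.4** (fusion)**.** *Let $N\preceq H_\chi$ be countable with $\mathbb Q\in N$, let $p\in\mathbb Q\cap N$ and $\alpha\in A$, and let $D_k\in N$ be open dense in $\mathbb Q$ for each $k<\omega$. Then there are $q\le p$ and cells $e_i=(\xi_i,k_i)$ with $k_0<k_1<\cdots$ such that, with $F_i:=\{e_l\mid l<i\}$:*

- *(a) if $k_i\in L_\alpha$, then $\xi_i\in K_\alpha$;*
- *(b) for every $s\in\operatorname{poss}(q,F_{i+1})$, the condition $q\wedge s$ extends a member of $D_{k_i}\cap N$;*
- *(c) each $q(e_i)$ is $(i+1)$-large, and shrinking every $q(e_i)$ to an arbitrary $i$-large subset yields a condition.*

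*Proof.* List $K\cap N$ as $\langle\xi_i\mid i<\omega\rangle$, with each element repeated infinitely often. We construct the levels $k_i$ and conditions $p=p_0\ge p_1\ge\cdots$ in $N$.

Suppose that $p_i$ is given and that $\xi_i\in K_\beta$. By (Q3), we can choose $k_i\in L_\beta$ above all earlier $k_l$ such that $p_i(\xi_i,k_i)$ is $(i+1)$-large. If $\beta\ne\alpha$, then $L_\alpha\cap L_\beta$ is finite, so we can also require $k_i\notin L_\alpha$. This ensures (a).

Next, we find $p_{i+1}\le p_i$ such that
$$p_{i+1}{\restriction}F_{i+1}=p_i{\restriction}F_{i+1}\quad\text{and}\quad p_{i+1}\wedge s\in D_{k_i}\text{ for all }s\in\operatorname{poss}(p_i,F_{i+1}).\tag{$*$}$$
Start with $r:=p_i$ and treat the finitely many $s$ in turn. Given $s$, choose $r'\le r\wedge s$ in $D_{k_i}$, and replace $r$ by the condition that agrees with $p_i$ on $F_{i+1}$ and with $r'$ elsewhere. The new $r$ extends the old one and satisfies $r\wedge s=r'$. Since $D_{k_i}$ is open, the last $r$ satisfies $(*)$. By elementarity, $p_{i+1}$ can be chosen in $N$.

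Now let $q(e):=\bigcap_{i<\omega}p_i(e)$ for each cell $e$. This is a decreasing intersection of finite non-empty sets, so (Q1) holds. Each $\operatorname{supp}(p_i)$ is a countable member of $N$, so $\operatorname{supp}(q)\subseteq N$. This gives (Q2), as well as (Q3) for the columns outside $N$. By $(*)$, the creature $q(e_i)=p_i(e_i)$ is $(i+1)$-large. Every $\xi\in K_\beta\cap N$ equals $\xi_i$ for infinitely many $i$, and $k_i\in L_\beta$ for these $i$. Hence the cells $e_i$ witness (Q3) for the columns in $N$, and they still do so if each $q(e_i)$ is shrunk to an $i$-large subset. Thus $q\in\mathbb Q$ and (c) holds.

Finally, if $s\in\operatorname{poss}(q,F_{i+1})$, then $s\in N$ and $q\wedge s\le p_{i+1}\wedge s\in D_{k_i}\cap N$. This proves (b). $\square$

**Corollary 3.5.** *$\mathbb Q$ is proper, $\omega^\omega$-bounding and $\aleph_2$-cc. In particular, it preserves cardinals.*

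*Proof.* Given $N$ and $p$ as in Lemma 3.4, enumerate the open dense subsets of $\mathbb Q$ that lie in $N$, and let $D_k$ be the intersection of the first $k+1$ of them. Apply the lemma with any $\alpha$ to obtain $q\le p$. By (b), for every open dense $D\in N$, some finite subset of $D\cap N$ is predense below $q$. So $q$ is $(N,\mathbb Q)$-generic. Moreover, if $\dot y\in N$ names a member of $\omega^\omega$, then $q$ allows only finitely many values for each $\dot y(j)$, so it forces a ground model bound on $\dot y$.

By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are $\aleph_2$ whose supports form a $\Delta$-system, with a countable root $W$. There are at most $2^{\aleph_0}=\aleph_1$ restrictions of conditions to $W\times\omega$, so two of these conditions agree there. Their cellwise intersection is a common extension. $\square$

The next lemma says that each member of $\prod c$ in the extension can be read from one cell on each level, and that on $L_\alpha$ only columns from $K_\alpha$ are needed. For $\pi\colon\omega\to K$, write
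$$Z_\pi^k:=\langle Z(\pi(j),j)\mid j\le k\rangle .$$

**Lemma 3.6** (reading)**.** *Let $G$ be $\mathbb Q$-generic over $V$, let $\alpha\in A$, and let $x\in\prod c$ in $V[G]$. Then $V$ contains a function $\pi\colon\omega\to K$ with $\pi[L_\alpha]\subseteq K_\alpha$ and a sequence $\Phi$ of maps $\Phi_k\colon\prod_{j\le k}X_j\to c(k)$ such that*
$$x(k)=\Phi_k(Z^k_\pi)\quad\text{for all }k<\omega.$$

*Proof.* Work in $V$. Let $\dot x$ be a name for a member of $\prod c$ and let $p\in\mathbb Q$. It suffices to find $\pi$, $\Phi$ and an $r\le p$ that forces the displayed equations. Let $D_k$ be the set of conditions deciding $\dot x{\restriction}k$. Apply Lemma 3.4, with a model $N$ containing $\mathbb Q$, $p$ and all $D_k$, to obtain $q$ and the cells $e_i$.

For each $i$, colour $t\in q(e_i)$ by the function that sends $s\in\operatorname{poss}(q,F_i)$ to the value of $\dot x{\restriction}k_i$ decided by $q\wedge(s\cup\{(e_i,t)\})$. This is well defined by (b). The cells of $F_i$ lie on distinct levels below $k_i$, so $|\operatorname{poss}(q,F_i)|\le|\prod_{j<k_i}X_j|$. Hence there are at most $n(k_i)$ colours, by the definition of $n(k_i)$. By Lemma 3.2, there is an $i$-large colour class $r(e_i)\subseteq q(e_i)$. On all other cells let $r$ agree with $q$. By (c), $r$ is a condition, and $r\le p$.

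For $s\in\operatorname{poss}(r,F_i)$, the conditions $r\wedge(s\cup\{(e_i,t)\})$ with $t\in r(e_i)$ are predense below $r\wedge s$, and they all force the same value of $\dot x{\restriction}k_i$. Therefore
$$r\wedge s\text{ decides }\dot x{\restriction}k_i\text{ for every }s\in\operatorname{poss}(r,F_i).\tag{$**$}$$

Let $\pi(k_i):=\xi_i$, and on the remaining levels let $\pi$ take some fixed value in $K_\alpha$. By (a), $\pi[L_\alpha]\subseteq K_\alpha$.

Given $k$, let $i$ be least with $k<k_i$, so that $k_l\le k$ for all $l<i$. For $u\in\prod_{j\le k}X_j$, define $s$ on $F_i$ by $s(e_l):=u(k_l)$. If $s\in\operatorname{poss}(r,F_i)$, let $\Phi_k(u)$ be the value of $\dot x(k)$ decided by $r\wedge s$, which exists by $(**)$. Otherwise choose $\Phi_k(u)\in c(k)$ arbitrarily. If $r$ belongs to the generic filter and $u=Z^k_\pi$, then $s=Z{\restriction}F_i$, so $r\wedge s$ belongs to the filter too. Hence $r$ forces $\dot x(k)=\Phi_k(\dot Z^k_\pi)$. $\square$

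## 4. The Final Count

*Proof of the Main Theorem.* Let
$$a_\alpha:=c_\alpha:=c_{L_\alpha},\qquad d_\alpha:=h_\alpha:=h_{L_\alpha},\qquad f_\alpha:=f_{L_\alpha}.$$
By Corollary 3.5, $\mathbb Q$ has the required properties. Let $G$ be generic, fix $\alpha\in A$, and write $L:=L_\alpha$. By Lemma 2.3 applied in $V[G]$, it remains to show there that $\mathfrak c^\forall_{c_L,h_L}\le\kappa_\alpha\le\mathfrak v^\exists_{c_L,h_L}$.

In $V[G]$, extend each $x\in\prod c_L$ to a member of $\prod c$, and choose a pair $(\pi_x,\Phi^x)\in V$ for it as in Lemma 3.6.

**The upper bound.** Given $\rho\colon L\to K_\alpha$ in $V$ and a sequence $\Phi\in V$ of maps $\Phi_k\colon\prod_{j\le k}X_j\to c(k)$, define
$$\varphi_{\rho,\Phi}(k):=\Big\{\Phi_k\big(u^\frown\langle Z(\rho(k),k)\rangle\big)\ \Big|\ u\in\prod_{j<k}X_j\Big\}\qquad(k\in L).$$
This set has at most $n(k)\le h(k)$ elements, so $\varphi_{\rho,\Phi}\in\mathcal S(c_L,h_L)$. If $x\in\prod c_L$, $\rho=\pi_x{\restriction}L$ and $\Phi=\Phi^x$, then $x(k)\in\varphi_{\rho,\Phi}(k)$ for all $k\in L$. In $V$ there are only $\kappa_\alpha^{\aleph_0}\cdot2^{\aleph_0}=\kappa_\alpha$ pairs $(\rho,\Phi)$. Hence $\mathfrak c^\forall_{c_L,h_L}\le\kappa_\alpha$.

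**The lower bound.** Let $E\subseteq\prod c_L$ have size less than $\kappa_\alpha$. Since $\kappa_\alpha$ is an uncountable cardinal in $V[G]$, some $\xi\in K_\alpha$ lies outside $\bigcup_{x\in E}\operatorname{ran}\pi_x$. We show that the slalom $\varphi:=\langle Z(\xi,k)\mid k\in L\rangle\in\mathcal S(c_L,h_L)$ satisfies $x\in^\infty\varphi$ for every $x\in E$.

Fix $x\in E$ and $l<\omega$, and let $(\pi,\Phi):=(\pi_x,\Phi^x)$. We argue in $V$, which contains $\pi$, $\Phi$ and $\xi$. Given $p\in\mathbb Q$, use (Q3) to choose $k\in L\smallsetminus l$ such that $p(\xi,k)$ is $0$-large. Choose $u\in\prod_{j\le k}p(\pi(j),j)$, and then $t\in p(\xi,k)$ with $\Phi_k(u)\in t$. Since $\xi\notin\operatorname{ran}\pi$, the cell $(\xi,k)$ differs from all the cells $(\pi(j),j)$. So we may shrink $p(\xi,k)$ to $\{t\}$ and $p(\pi(j),j)$ to $\{u(j)\}$ for each $j\le k$. The resulting condition forces $\Phi_k(\dot Z_\pi^k)\in\dot Z(\xi,k)$.

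By density, there is a $k\in L\smallsetminus l$ with $x(k)=\Phi_k(Z^k_\pi)\in\varphi(k)$. As $l$ was arbitrary, $x\in^\infty\varphi$. Hence $\kappa_\alpha\le\mathfrak v^\exists_{c_L,h_L}$. $\square$

## 5. A Remark and a Question

The Main Theorem leaves the parameters to be chosen, and our proof relies on this freedom. Klausner and Mejía derive it from a technical statement about every suitable family of parameters [KM22, Theorem 5.1], which the argument above bypasses rather than reproves.

Under CH the ground model has only $\aleph_1$ subsets of $\omega$. To separate more than $\aleph_1$ cardinals by this method, the sets $L_\alpha$ would therefore have to be added by the forcing.

**Question A.** *Can the sets $L_\alpha$ be added generically in a way that gives a comparably short proof of the result from [CKM24] that there may be continuum many different cardinals $\mathrm{non}(\mathcal I_f)$?*

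## References

[Bau85] J. E. Baumgartner, *Sacks forcing and the total failure of Martin's axiom*, Topology Appl. 19 (1985), 211–225.

[CKM24] M. A. Cardona, L. D. Klausner and D. A. Mejía, *Continuum many different things: localisation, anti-localisation and Yorioka ideals*, Ann. Pure Appl. Logic 175 (2024), 103453.

[FGKS17] A. Fischer, M. Goldstern, J. Kellner and S. Shelah, *Creature forcing and five cardinal characteristics in Cichoń's diagram*, Arch. Math. Logic 56 (2017), 1045–1103.

[GK21] M. Goldstern and L. D. Klausner, *Cichoń's diagram and localisation cardinals*, Arch. Math. Logic 60 (2021), 343–411.

[GS93] M. Goldstern and S. Shelah, *Many simple cardinal invariants*, Arch. Math. Logic 32 (1993), 203–221.

[KM22] L. D. Klausner and D. A. Mejía, *Many different uniformity numbers of Yorioka ideals*, Arch. Math. Logic 61 (2022), 653–683.

[KO14] S. Kamo and N. Osuga, *Many different covering numbers of Yorioka's ideals*, Arch. Math. Logic 53 (2014), 43–56.

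[vdV22] T. van der Vlugt, *Separating many localisation cardinals on the generalised Baire space*, arXiv:2203.03256.

[vdV23] T. van der Vlugt, *Cardinal characteristics on bounded generalised Baire spaces*, arXiv:2307.14118.

[Yor02] T. Yorioka, *The cofinality of the strong measure zero ideal*, J. Symbolic Logic 67 (2002), 1373–1384.
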